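# A Short Proof of the Reachability Hierarchy for Pebble Automata over Infinite Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word of even length over an infinite alphabet can be read, two symbols at a time, as the edge list of a directed graph. Let $\mathcal R_m$ consist of the words whose graph has a path of at most $m$ edges from the first symbol to the last. Tan proved that, for every $k\ge 1$, (i) some $k$-pebble automaton accepts $\mathcal R_{2^k-1}$, and (ii) no $k$-pebble automaton accepts $\mathcal R_{2^{k+1}-2}$.

We give a short, self-contained proof of this theorem. The lower bound comes from counting the distinct rows and columns of a matrix, and it applies directly to two-way alternating automata. It also closes the gap between (i) and (ii): $k$ pebbles suffice for $\mathcal R_m$ exactly when $m\le 2^k-1$.

## 1. Introduction

Words over infinite alphabets model objects that carry data, such as XML documents and traces of programs. A finite automaton needs extra memory to compare their symbols. Register automata [3] store a few of the symbols. Pebble automata (PA), introduced in this setting by Neven, Schwentick and Vianu [6], mark a few positions with pebbles that obey a stack discipline.

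Tan [8] measured the power of PA by graph reachability, proving statements (i) and (ii) above. He deduced that the number of pebbles gives a strict hierarchy, that PA are weaker than monadic second-order logic, and that they cannot simulate one-way deterministic register automata.

The hard part is (ii). The proof in [8], the only one we know of, first passes to one-way deterministic automata. It then compares runs on two words of different lengths, aligning them by showing that certain sequences of states are periodic. This takes five claims, two of which are proved by a simultaneous induction.

In this paper we replace the comparison of runs by a counting argument. Take $N$ disjoint paths, attach the source to path $\alpha$ and the target to path $\beta$, and list the edges layer by layer. The target is reachable exactly when $\alpha=\beta$. The proof rests on three observations.

1. Pebbles on opposite sides of an unpebbled layer never read the same symbol.
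2. A new pebble leaves one half of any unpebbled interval of layers untouched. So among $2^k$ layers, one survives $k$ pebbles.
3. While a pebble moves on one side of the interval's midpoint, nothing changes on the other side. One bounded summary of the other side therefore serves for all these positions.

It follows that the automaton sorts the values of $\alpha$ into a number of classes that is bounded independently of $N$. Hence it cannot test whether $\alpha=\beta$.

**Related work.** The upper bound is Tan's implementation [8] of Savitch's recursion [7], which we include for completeness. Parallel paths listed layer by layer also appear in [8]. Our words differ from his in that only the first and last edges vary. Kaminski and Tan [4] separated two pebbles from three.

The tools we use are classical. Treating pebbles one at a time as finite automata is the usual way to remove two-way motion and alternation [2, 6, 8], building on results for finite automata such as [5]. Lemma 2.2 is a form of this idea, and its proof adapts Vardi's description of rejection by closed sets of states [9]. The halving is familiar from Ehrenfeucht–Fraïssé games, and the summaries of the two sides are in the spirit of Feferman and Vaught [1].

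The last step is the standard lower bound for equality in Yao's communication model [11]. Communication arguments were applied to automata over infinite alphabets in [6]; see also [10] for protocols with a constant number of messages. Our contribution is the way these tools are combined in Claim 1, where the dividing line between the two sides moves with each new pebble.

**Organization.** Section 2 defines pebble automata and describes their behaviour by products in a finite monoid. Section 3 states the hierarchy theorem and its consequences, and then proves the two bounds.

## 2. The model of computation

Fix an infinite alphabet $\mathfrak D$ and two end-markers $\triangleleft,\triangleright\notin\mathfrak D$. A word $w\in\mathfrak D^*$ is presented to an automaton as $\triangleleft w\triangleright$, with positions $0,1,\dots,|w|+1$.

### 2.1 Pebble automata

Fix $k\ge1$. A *placement* on $w$ is a sequence $\theta$ of at most $k$ positions, listing the pebbles in the order in which they were placed. The last pebble is the *head*. We write $\varepsilon$ for the empty placement and $\theta\cdot x$ for $\theta$ followed by the position $x$. An *extension* of $\theta$ is a placement that has $\theta$ as a prefix.

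The *pattern* of $\theta$ records its length, which pebbles share a position, which pebbles read the same symbol, and which pebbles read $\triangleleft$ or $\triangleright$, respectively. There are finitely many patterns.

**Definition 2.1** (see [6, 8]). A *two-way alternating $k$-pebble automaton*, or $k$-PA, $\mathcal A$ has a finite set $Q$ of states, an initial state $q_0$, final states $F\subseteq Q$, universal states $U\subseteq Q\setminus F$, and finitely many transitions.

A transition tests the current state, the number of placed pebbles, which of them share the head's position, which read the head's symbol, and which end-marker, if any, the head reads. It prescribes a new state and one of five actions.

A *configuration* is a pair $[q,\theta]$ of a state and a nonempty placement. The actions change the placement $\theta\cdot x$ as follows.

| left | stay | right | place-pebble | lift-pebble |
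|---|---|---|---|---|
| $\theta\cdot(x-1)$ | $\theta\cdot x$ | $\theta\cdot(x+1)$ | $\theta\cdot x\cdot 0$ | $\theta$ |

A move is possible only if its result is a configuration, which is then called a *successor*. Note that the state and the pattern determine the possible moves.

A *labelling* $X$ assigns a set $X(\theta)\subseteq Q$ to each placement on $w$. It is *closed at* a nonempty placement $\theta$ if $X(\theta)$ contains every state $q$ such that

- $q\in F$; or
- $q\in U$ and every successor $[p,\eta]$ of $[q,\theta]$ has $p\in X(\eta)$; or
- $q\notin U$ and some successor $[p,\eta]$ of $[q,\theta]$ has $p\in X(\eta)$.

These are the usual inductive rules for alternation, and the configurations that lead to acceptance form the least set obeying them. Thus $\mathcal A$ *accepts* $w$ if and only if $q_0\in X(\varepsilon\cdot 0)$ for every labelling $X$ that is closed at all nonempty placements.

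We write $\mathrm{PA}_k$ for the class of languages accepted by $k$-PA, and $\mathrm{PA}=\bigcup_k\mathrm{PA}_k$.

### 2.2 Types

We need one fact about finite automata. Given finitely many nondeterministic finite automata (NFA) over a finite alphabet $T$, there are a finite monoid $M$ and a map $h:T\to M$ such that the product $h(t_0)\cdots h(t_\ell)$ determines which of them accept $t_0\cdots t_\ell$. Indeed, let $h(t)$ be the tuple of Boolean transition matrices of the letter $t$.

In the next lemma, "determines" refers to a function that depends only on $\mathcal A$.

**Lemma 2.2.** *For every $k$-PA $\mathcal A$ there are a finite set $T$, a finite monoid $M$, and maps $h:T\to M$ and $g:M\to T$ with the following property. Every placement $\theta$ on every word $w$ can be given a type $\tau_w(\theta)\in T$ so that:*

*(a) if $|\theta|=k$, the pattern of $\theta$ determines $\tau_w(\theta)$;*

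*(b) if $|\theta|<k$, then, with the factors in increasing order of $x$,*
$$\tau_w(\theta)=g\Big(\prod_{x=0}^{|w|+1}h\big(\tau_w(\theta\cdot x)\big)\Big);$$

*(c) $\tau_w(\varepsilon)$ determines whether $\mathcal A$ accepts $w$.*

*Proof.* For $|\theta|<k$, let
$$E(\theta)=\{(X(\theta),X(\theta\cdot0)) : X\text{ is a labelling closed at every proper extension of }\theta\}.$$
For $|\theta|=k$, let $E(\theta)=2^Q\times2^Q$. Define $\tau_w(\theta)$ to be the pattern of $\theta$ together with $E(\theta)$. These pairs range over a finite set $T$, and (a) holds. So does (c), because $w$ is accepted exactly when $q_0\in S'$ for all $(S,S')\in E(\varepsilon)$.

For (b), put $\ell=|w|+1$. Whether a labelling is closed at $\theta\cdot x$ depends only on the pattern of $\theta\cdot x$ and on the labels of the five placements in the table, ignoring those that do not exist. We claim that $(S,S_0)\in E(\theta)$ if and only if there are sets $S_1,\dots,S_\ell$ and $S'_0,\dots,S'_\ell$ such that, for each $x=0,\dots,\ell$,

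1. $(S_x,S'_x)\in E(\theta\cdot x)$, and
2. closure at $\theta\cdot x$ holds when the five placements have the labels $S_{x-1},S_x,S_{x+1},S'_x,S$, respectively.

For "only if", read these sets off a labelling that witnesses $(S,S_0)\in E(\theta)$. When $|\theta\cdot x|=k$, the set $S'_x$ is arbitrary.

For "if", give $\theta$ the label $S$. On the extensions of each $\theta\cdot x$, copy a labelling that witnesses (1); when $|\theta\cdot x|=k$, just use the label $S_x$. These sets of extensions are disjoint, so there is no conflict. Label all other placements arbitrarily. The result is closed at each $\theta\cdot x$ by (2). It is also closed at each proper extension of $\theta\cdot x$, since that condition involves only extensions of $\theta\cdot x$.

For each pair $(S,S_0)$, an NFA reading $\tau_w(\theta\cdot0)\cdots\tau_w(\theta\cdot\ell)$ can guess the sets and check (1) and (2), remembering two consecutive sets $S_x$ at a time. The pattern of $\theta$ can be read off the first letter. Hence $\tau_w(\theta)$ is determined by which of finitely many fixed NFA accept this string. The fact above gives $M$, $h$ and $g$. ∎

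## 3. Words as graphs

A word $w=a_0b_0\cdots a_nb_n$ describes the directed graph $G_w$ whose vertices are its symbols and whose edges are the pairs $(a_j,b_j)$. Its *source* is $s_w=a_0$ and its *target* is $t_w=b_n$. We write $d(u,v)$ for the length of a shortest path from $u$ to $v$ in $G_w$, which is $\infty$ if there is no path.

Call such a word *admissible* if its source and its target each occur once. Following [8], we restrict attention to admissible inputs and define
$$\mathcal R_m=\{w\text{ admissible}: d(s_w,t_w)\le m\},\qquad \mathcal R=\bigcup_{m\ge1}\mathcal R_m .$$
The restriction on inputs matters only for $k=1$, since one pebble cannot tell $aa$ from $ab$. Two pebbles can check admissibility, and our lower bound uses only admissible words.

**Proposition 3.1.** *If $1\le m\le 2^k-1$, then $\mathcal R_m$ is accepted by a deterministic $k$-PA that never moves left. For $k\ge2$, this automaton also rejects all inadmissible words.*

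**Lemma 3.2.** *Let $k\ge 1$ and $m\ge2^k$. For every $k$-PA $\mathcal A$ there are admissible words $w\in\mathcal R_m$ and $\overline w\notin\mathcal R$ such that $\mathcal A$ accepts both or neither.*

The proofs are in Subsections 3.1 and 3.2. We first draw the consequences.

**Theorem 3.3.** *For all $k,m\ge1$, some $k$-PA accepts $\mathcal R_m$ if and only if $m\le2^k-1$. In particular, some $k$-PA accepts $\mathcal R_{2^k-1}$, and none accepts $\mathcal R_{2^{k+1}-2}$.*

*Proof.* Combine Proposition 3.1 and Lemma 3.2, and note that $2^{k+1}-2\ge2^k$. ∎

**Corollary 3.4.** *$\mathrm{PA}_k\subsetneq\mathrm{PA}_{k+1}$ for every $k\ge1$, and $\mathcal R\notin\mathrm{PA}$.*

*Proof.* The language $\mathcal R_{2^k}$ separates the two classes. An automaton for $\mathcal R$ would distinguish the two words of Lemma 3.2. ∎

### 3.1 Proof of Proposition 3.1

Let $u$ be either $s_w$ or the symbol under a placed pebble. Let $v$ be either $t_w$ or the symbol under a placed pebble. We show by induction on $i\ge1$ that, for each fixed $r$ with $0\le r\le2^i-1$, the condition $d(u,v)\le r$ can be decided with $i$ further pebbles.

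The first of these pebbles sweeps the word from left to right, keeping track of the parity of its position. It recognizes the occurrences of a pebbled symbol by an equality test. The only occurrence of $s_w$ is position $1$. The only occurrence of $t_w$ is the position before $\triangleright$, which is recognized one step later. So the sweep can decide whether $u=v$ and whether $(u,v)$ is an edge. This settles $r\le1$, and hence the case $i=1$.

For $r\ge2$, splitting a path at a middle edge shows that $d(u,v)\le r$ if and only if $u=v$ or some edge $(a_j,b_j)$ satisfies
$$d(u,a_j)\le\lfloor (r-1)/2\rfloor\quad\text{and}\quad d(b_j,v)\le\lceil (r-1)/2\rceil .$$
Both bounds are at most $2^{i-1}-1$. The remaining $i-1$ pebbles therefore decide the first condition while the sweeping pebble is on $a_j$, and the second while it is on $b_j$. The recursion has bounded depth, so its bookkeeping fits in the finite control. Taking $i=k$, $r=m$, $u=s_w$ and $v=t_w$ gives the automaton.

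For $k\ge2$, the outermost sweep also checks admissibility. At each position a second pebble tests whether the current symbol occurs elsewhere. The automaton rejects if the first or last symbol does, or if the length is odd or zero. ∎

### 3.2 Proof of Lemma 3.2

Fix $\mathcal A$ and $m\ge 2^k$, and take $M,h,g,\tau$ from Lemma 2.2. Let $K_0$ be the number of patterns, and put
$$K_i=K_{i-1}\,|M|^{K_{i-1}}\quad(1\le i\le k),\qquad N=K_k+1 .$$

**The words.** Choose distinct symbols $s$, $t$ and $c_{j,\gamma}$, for $1\le j<m$ and $1\le\gamma\le N$. For $\alpha,\beta\in\{1,\dots,N\}$, let $w(\alpha,\beta)=B_1B_2\cdots B_m$, where the *blocks* are
$$
\begin{aligned}
B_1&=s\,c_{1,\alpha},\\
B_j&=c_{j-1,1}\,c_{j,1}\ \ c_{j-1,2}\,c_{j,2}\ \cdots\ c_{j-1,N}\,c_{j,N}\qquad(1<j<m),\\
B_m&=c_{m-1,\beta}\,t .
\end{aligned}
$$
These words are admissible. The graph consists of $N$ disjoint paths, an edge from $s$ to the start of path $\alpha$, and an edge from the end of path $\beta$ to $t$. Hence $d(s,t)=m$ if $\alpha=\beta$, and $d(s,t)=\infty$ otherwise.

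Regard the end-markers as blocks $B_0$ and $B_{m+1}$. We use two properties of the words.

- **(P1)** Each block occupies the same positions in all the words. Only $B_1$ depends on $\alpha$, and only $B_m$ depends on $\beta$.
- **(P2)** Blocks whose indices differ by at least $2$ have no symbol in common.

**The matrices.** Let $0\le i\le k$. Choose an interval $J$ of $2^i$ consecutive blocks among $B_1,\dots,B_m$, and declare each of the first $k-i$ pebbles to be *left* or *right*. Each such choice defines a *matrix of level $i$*:

- A row index consists of a value $\alpha$ and, for each left pebble, a position strictly before $J$.
- A column index consists of a value $\beta$ and, for each right pebble, a position strictly after $J$.
- The entry is $\tau_{w(\alpha,\beta)}(\theta)$, where $\theta$ is the placement of $k-i$ pebbles given by the two indices.

**Claim 1.** *Every matrix of level $i$ has at most $K_i$ distinct rows and at most $K_i$ distinct columns.*

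*Proof.* We use induction on $i$.

Let $i=0$. No left pebble is in $B_m$, so by (P1) the pattern of the left pebbles depends only on the row index. Likewise, the pattern of the right pebbles depends only on the column index. The block $J$ separates the two groups, so by (P2) a left and a right pebble share neither a position nor a symbol. The two patterns therefore determine the pattern of $\theta$, and by Lemma 2.2(a) they determine the entry. So there are at most $K_0$ distinct rows and at most $K_0$ distinct columns.

Let $i\ge1$, and let $H$ be a matrix of level $i$. Split its interval $J$ into a first half $J'$ and a second half $J''$, each of $2^{i-1}$ blocks. Split the product in Lemma 2.2(b) at the boundary between them:
$$
\underbrace{\ \triangleleft\ \cdots\text{ left pebbles }\cdots\ \big|\qquad J'\qquad}_{\lambda}\Big|\underbrace{\qquad J''\qquad\big|\ \cdots\text{ right pebbles }\cdots\ \triangleright\ }_{\rho}
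$$
The two partial products define matrices $\lambda$ and $\rho$ with entries in $M$ and with the same indices as $H$. Entry by entry, $H=g(\lambda\rho)$.

Let $H''$ be the matrix of level $i-1$ for the interval $J''$ in which the old pebbles keep their sides and the new pebble is left. Since $J''$ ends where $J$ ends, $H''$ has the same column indices as $H$. If $r$ is a row index of $H$ and $x$ is a position before $J''$, then $(r,x)$ is a row index of $H''$. For every column index $z$,
$$\lambda[r,z]=\prod_{x\text{ before }J''}h\big(H''[(r,x),z]\big).$$

Thus column $z$ of $H''$ determines column $z$ of $\lambda$. By induction, $\lambda$ has at most $K_{i-1}$ distinct columns. A row of $\lambda$ is determined by its entries in one copy of each distinct column. So $\lambda$ has at most $|M|^{K_{i-1}}$ distinct rows.

Symmetrically, use the interval $J'$ and declare the new pebble right. This shows that $\rho$ has at most $K_{i-1}$ distinct rows and at most $|M|^{K_{i-1}}$ distinct columns.

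Each row of $H$ is determined by the corresponding rows of $\lambda$ and $\rho$, and the same holds for columns. So $H$ has at most $K_{i-1}|M|^{K_{i-1}}=K_i$ of each. ∎

Now take $i=k$ and $J=B_1\cdots B_{2^k}$. There are no pebbles, so the matrix is the $N\times N$ matrix with entries $\tau_{w(\alpha,\beta)}(\varepsilon)$. Since $N>K_k$, two rows $\alpha\ne\beta$ are equal. Their entries in column $\beta$ give
$$\tau_{w(\alpha,\beta)}(\varepsilon)=\tau_{w(\beta,\beta)}(\varepsilon).$$
By Lemma 2.2(c), $\mathcal A$ accepts both or neither of $w=w(\beta,\beta)\in\mathcal R_m$ and $\overline w=w(\alpha,\beta)\notin\mathcal R$. This proves Lemma 3.2. ∎

**Remark 3.5.** The separation from register automata in [8] follows from the same words. Consider the one-way deterministic automaton that stores the second symbol, scans to its next occurrence, stores the symbol after it, and repeats. It accepts if it stores the last symbol of the input. It accepts $w(\alpha,\beta)$ exactly when $\alpha=\beta$, for all $m$ and $N$. By the proof above, no pebble automaton accepts its language.
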